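\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\kkk}{\mathtt{k}}

\begin{document}

\title[Failure of strict monotonicity for self-affine sets]{Strict monotonicity of Hausdorff dimension fails for strongly separated self-affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an iterated function system of invertible diagonal affine contractions of $\R^{81}$ which satisfies the strong separation condition, and from which one map can be deleted without changing the Hausdorff dimension of the attractor. This gives a negative answer to a question of J.~Schmeling recorded by Bochi and Morris, who had proved that the affinity dimension always drops. In higher dimensions we obtain strongly separated systems in which \emph{every} map is redundant in this sense. In the opposite direction we show, under the strong open set condition, that the box and packing dimensions drop whenever the linear parts commute, and that the Hausdorff dimension drops whenever they are equal.
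\end{abstract}

\maketitle

\section{Introduction and context}

Let $N\geq2$ and let $T_1,\ldots,T_N$ be invertible affine contractions of $\R^d$, say $T_ix=A_ix+\tau_i$. Every sequence $\omega\in\{1,\ldots,N\}^{\N}$ \emph{codes} the point $\lim_{n\to\infty}T_{\omega_1}\cdots T_{\omega_n}0$. The points obtained in this way form the \emph{attractor} $X$ of the system, a self-affine set satisfying $X=\bigcup_iT_iX$. Throughout this article $X'\subseteq X$ denotes the attractor of the shorter list $(T_1,\ldots,T_{N-1})$. Our subject is an elementary question: if the pieces $T_iX$ do not overlap, must $X'$ have smaller Hausdorff dimension than $X$?

There are two usual ways of forbidding overlaps. The \emph{strong separation condition} asks that the sets $T_iX$ be pairwise disjoint. The weaker \emph{strong open set condition} asks for an open set $U$ meeting $X$ such that the sets $T_iU$ are pairwise disjoint and contained in $U$. If the requirement that $U$ meet $X$ is dropped then the attractor can be a single point \cite{Ed92}, and nothing can be expected.

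For similarities with ratios $r_i$ the answer is read off from Hutchinson's equation $\sum_ir_i^s=1$ for the dimension \cite{Hu81}. For affine maps the place of this equation is taken by Falconer's \emph{affinity dimension} \cite{Fa88}, an upper bound for $\dim_HX$ which is computed from the singular values of products of the matrices $A_i$. K\"aenm\"aki and Morris \cite{KaMo18} in dimension at most three, and Bochi and Morris \cite{BoMo18} in all dimensions, proved that deleting a map always lowers the affinity dimension. Bochi and Morris did this by showing that every equilibrium state of the singular value function has full support. It follows that $\dim_HX'<\dim_HX$ whenever $\dim_HX$ equals the affinity dimension.

That equality is now known in many cases. Under the strong open set condition it holds for strongly irreducible proximal systems in the plane \cite{BaHoRa19} and in $\R^3$ \cite{MoSe23,Ra22}, and, by recent work of Li, Pan and Zhang \cite{LiPaZh26}, for Zariski dense linear parts in every dimension. Rapaport \cite{Ra26} has established the expected dimension formula for diagonal systems which have no exact overlaps in any coordinate and whose coordinates have distinct lists of contraction ratios. The equality fails for most of the carpets of Bedford and McMullen \cite{Be84,Mc84}, but there the explicit dimension formula is again strictly monotone. Against this background Bochi and Morris \cite[\S8]{BoMo18} recorded the following question, which they describe as having been attributed to J.~Schmeling: \emph{does the strong open set condition always imply that $\dim_HX'<\dim_HX$?} We show that it does not.

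\begin{theorem}\label{th:main}
There exist invertible affine contractions $T_1,\ldots,T_N$ of $\R^{81}$, with diagonal linear parts and satisfying the strong separation condition, such that
\[\dim_HX'=\dim_HX.\]
More precisely, $\dim_HX'>60.02$, whereas the points coded by sequences in which the symbol $N$ occurs infinitely often form a set of Hausdorff dimension at most $60.019$. These statements about dimension remain true if the translation vector $\tau_N$ is replaced by any other vector.
\end{theorem}

Adding coordinates on which all of the maps act by the same linear contraction gives examples in every dimension $d\geq81$. The second assertion of the theorem shows that the full support property behind the theorem of Bochi and Morris has no counterpart for Hausdorff dimension.

\begin{corollary}
For the system of Theorem~\ref{th:main}, the image in $X$ of any fully supported ergodic shift-invariant measure is carried by a set of Hausdorff dimension less than $\dim_HX-10^{-3}$.
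\end{corollary}
\begin{proof}
By Birkhoff's theorem almost every sequence contains the symbol $N$ infinitely often.
\end{proof}

One might still hope that every strongly separated system contains \emph{some} map whose deletion lowers the dimension. This is also false.

\begin{theorem}\label{th:all}
For every $q\geq2$ there exists a family of invertible affine contractions of $\R^{80q+1}$, with diagonal linear parts and satisfying the strong separation condition, which is the disjoint union of $q$ subfamilies whose attractors all have the same Hausdorff dimension as the attractor of the whole family. In particular the deletion of any $q-1$ of the maps leaves the Hausdorff dimension unchanged.
\end{theorem}

Our last result shows that these examples are peculiar to Hausdorff dimension, and that they need more than one linear part.

\begin{theorem}\label{th:positive}
Let $T_1,\ldots,T_N$ be invertible affine contractions of $\R^d$ which satisfy the strong open set condition.
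\begin{enumerate}
\item[(a)] If the matrices $A_i$ commute, then the lower box, upper box and packing dimensions of $X'$ are strictly smaller than the corresponding dimensions of $X$.
\item[(b)] If the matrices $A_i$ are all equal, then $\dim_HX'<\dim_HX$.
\end{enumerate}
\end{theorem}

Theorem~\ref{th:positive} is proved by a familiar device from symbolic dynamics, which also suggests why a positive answer to Schmeling's question seems plausible. Start from a good measure on $X'$ and introduce the symbol $N$ once in every $L$ places. The choice of its position is worth $\log L$ in entropy, while its cost ought to be bounded independently of $L$. In our examples this last expectation is wrong: a \emph{single} occurrence of $N$ in position $t$ can destroy an amount of entropy proportional to $t$.

The construction has three ingredients. The first is a lacunary number $\sum_kb^{-m_k}$ in the translation vectors. Its effect is that a digit chosen at one place of a base $b$ expansion is added to the expansion $m_k$ places further on. Where the other digits are already arbitrary this has no effect on the entropy, but where they are restricted it does, so that information can be sent over long distances. The second ingredient is that each digit sent is a point of a discrete Sierpi\'nski gasket, written in two coordinates, of which only the difference matters on arrival. These differences take every possible value. The map $T_N$, however, shifts one coordinate against the other, after which the differences obey constraints and carry less information. The third ingredient is a choice of contraction rates under which the entropy at a given scale can exceed a fixed baseline only to the extent that digits are in transit at the corresponding time. Twenty independent copies of this mechanism, used in rotation, keep enough digits in transit at all times.

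The measure which does this is not shift-invariant. It is a product measure whose distribution varies periodically in the logarithm of time, an idea due to Das and Simmons \cite{DaSi17}, who used such measures to show that the Hausdorff dimension of a self-affine sponge can exceed that of all its invariant measures. Unlike theirs, our systems have heavily overlapping coordinate projections. Projections of the one-dimensional gasket were analysed by Kenyon \cite{Ke97}, and the comparison of different linear images of one set of pairs is in the spirit of the sum-difference problems of Katz and Tao \cite{KaTa99}. Very well approximable parameters have been used to produce other pathologies of overlapping systems in \cite{Ba21,BaKa21}. Our proofs do not depend on any of these works, and use only standard facts from \cite{Fa14}.

\section{Statement of technical results}\label{se:two}

We write $[n]\coloneqq\{0,\ldots,n-1\}$, and $(p,p']$ denotes an interval of integers. Cubes are closed and parallel to the axes. We fix once and for all
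\[\ell\coloneqq128,\quad B\coloneqq150000,\quad a\coloneqq3^B,\quad b\coloneqq a^2,\quad w_k\coloneqq2^k\ell,\quad m_k\coloneqq7w_k\]
for $k\geq0$. All that matters about $B$ is that it is a large multiple of $15$. A further integer $\Lambda\geq1$ will be chosen later. Implied constants may depend on $\Lambda$ but never on the scale parameter $s$. Define
\begin{align*}
G&\coloneqq\left\{\sum_{i=0}^{B-1}3^iu_i\colon u_i\in\{(0,0),(1,0),(0,1)\}\right\}\subset\Z^2,\\
E&\coloneqq\left\{(i+ai',i)\colon i\in[b],\ i'\in[a]\right\}\subset\Z^2.
\end{align*}
Coordinates of vectors in $\R^2$ are written as superscripts. By the uniqueness of balanced ternary expansions, $v\mapsto v^1-v^2$ maps $G$ bijectively onto a set of $a$ consecutive integers.

We now describe twenty families of maps of $\R^4$, called \emph{channels} and indexed by $c\in[20]$. All congruences between indices $k$ and $c$ are modulo $20$. Put
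\[\xi_c\coloneqq\sum_{k\geq0,\ k\equiv c}b^{-m_k},\]
and write points of $\R^4$ as $(x,y,z)$ with $x=(x^1,x^2)\in\R^2$. A \emph{step} of channel $c$ is a map
\[(x,y)\mapsto b^{-1}\left(x+e+\xi_cv,\ y+f\right).\]
A \emph{letter} of channel $c$ consists of a list of steps together with an integer $g$. It acts on $(x,y)$ by the composition of its steps, the first being outermost, and on $z$ by $z\mapsto b^{-\ell}(z+g)$. There are three \emph{kinds} of letter. For each kind the number of steps, the ranges of the digits $e,v,f$ in each step, and the range of $g$ are as follows:
\[
\begin{array}{l|c|c|c|c|c}
\text{kind}&\text{steps}&e&v&f&g\\ \hline
\text{plain}&\ell&[b]^2&\{0\}&[a]&[a^{\ell}]\\
\text{sending}&\ell&[b]^2&G&\{0\}&[a^{2\ell}]\\
\text{receiving}&1&E&\{0\}&[a^{16/15}]&[a^{\ell-1/15}]
\end{array}
\]
A step has the kind of the letter to which it belongs. Note that always $f\in[b]$ and $g\in[b^\ell]$. The table has been arranged so that:
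\begin{enumerate}
\item[(F1)] for a letter of given kind with $j$ steps, the digit $g$ and the $j$ digits $f$ can together be chosen in exactly $a^{\ell+j}$ ways;
\item[(F2)] for $j$ steps of given kinds, of which $n_S$ are sending and $n_R$ are receiving, the digits $f$ can be chosen in exactly $a^{j-n_S+n_R/15}$ ways.
\end{enumerate}

Let $\A_c$ be the set of letters of channel $c$ and let $\A\coloneqq\A_0\times\cdots\times\A_{19}$. This finite set does not depend on $\Lambda$. Each $\alpha\in\A$ acts on $\R^{80}=(\R^4)^{20}$, channel by channel, by a map $F_\alpha$. We adjoin one more symbol $\star$, the \emph{twist}, whose map $F_\star$ acts in every channel by
\[(x^1,x^2,y,z)\mapsto\left(b^{-\Lambda}x^1,\ b^{-\Lambda-1}x^2,\ b^{-\Lambda-1}y,\ b^{-\Lambda-1}z\right).\]
All of these maps have invertible diagonal linear parts of norm at most $1/b$. Let $\pi\colon(\A\cup\{\star\})^{\N}\to\R^{80}$ be the coding map, $\pi(\omega)\coloneqq\lim_nF_{\omega_1}\cdots F_{\omega_n}0$. Given $\omega$, let $\kappa(n)$ be the number of twists among its first $n$ symbols and put
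\[M(n)\coloneqq\ell\,(n-\kappa(n))+(\Lambda+1)\kappa(n),\]
so that these symbols contract each coordinate $z$ by $b^{-M(n)}$. For $s\in\N$ define
\[\Omega_s\coloneqq\left\{\omega\colon\omega_t=\star\text{ and }M(t)=s\text{ for some }t\geq1\right\}.\]
A sequence containing infinitely many twists belongs to $\Omega_s$ for infinitely many $s$. The two estimates on which the article rests are the following.

\begin{theorem}\label{th:lower}
The set $Y\coloneqq\pi(\A^{\N})$ satisfies $\dim_HY>60.02$.
\end{theorem}

\begin{theorem}\label{th:upper}
For every $\Lambda\geq1$ the set $\pi(\Omega_s)$ can be covered by $O(b^{60.017s})$ cubes of side $b^{-s}$.
\end{theorem}

To deduce the main theorems we use the following immediate consequence of the definition of Hausdorff measure: if for each $s$ the set $Z_s$ can be covered by $O(b^{\theta s})$ cubes of side $b^{-s}$, then the set of points lying in infinitely many $Z_s$ has Hausdorff dimension at most $\theta$.

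\begin{proof}[Proof of Theorem~\ref{th:main} assuming Theorems~\ref{th:lower} and~\ref{th:upper}]
Identify $\A\cup\{\star\}$ with $\{1,\ldots,N\}$ in such a way that $\star$ corresponds to $N$. Choose $\Lambda$ so large that $N^{1/\Lambda}\leq b^{0.001}$, and define
\[T_i(p,u)\coloneqq\left(F_ip,\ b^{-\Lambda}u+i\right),\qquad(p,u)\in\R^{80}\times\R.\]
Since $b^\Lambda>2N$, the maps in the last coordinate send the real interval from $0$ to $2N$ to pairwise disjoint subintervals of itself, so the strong separation condition holds. The set $X'$ projects onto $Y$, and hence $\dim_HX'>60.02$.

The projection of $X$ to the last coordinate is covered by $O(N^{s/\Lambda})=O(b^{0.001s})$ intervals of length $b^{-s}$. By Theorem~\ref{th:upper} the points coded by $\Omega_s$ are therefore covered by $O(b^{60.018s})$ cubes of side $b^{-s}$. If $\tau_N$ is replaced by $\tau_N+\tau$, then the point coded by $\omega$ moves by
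\[\sum_{n\colon\omega_n=N}A_{\omega_1}\cdots A_{\omega_{n-1}}\tau.\]
The matrices $A_i$ with $i<N$ take at most $2^{20}$ values, and every $A_i$ has norm at most $1/b$. This sum thus lies within $O(b^{-s})$ of one of $(2^{20}+1)^s\leq b^{0.001s}$ vectors. For every $\tau$, then, the points coded by $\Omega_s$ are covered by $O(b^{60.019s})$ cubes of side $b^{-s}$, and the points coded by sequences with infinitely many twists form a set of dimension at most $60.019$. The remaining points of $X$ lie in countably many affine images of $X'$. It follows that $\dim_HX=\dim_HX'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all} assuming Theorems~\ref{th:lower} and~\ref{th:upper}]
We use the symbols $(j,\alpha)\in\{1,\ldots,q\}\times\A$, calling $j$ the \emph{label}. Let $N\coloneqq q\#\A$, choose $\Lambda$ with $N^{2/\Lambda}\leq b^{0.001}$, and fix a bijection $\iota\colon\A\to\{1,\ldots,\#\A\}$. Let $(j,\alpha)$ act on $(\R^{80})^q\times\R$ by $F_\alpha$ in the $j^{\mathrm{th}}$ factor, by $F_\star$ in each of the other factors $\R^{80}$, and by
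\[u\mapsto b^{-\Lambda}u+(j-1)\#\A+\iota(\alpha)\]
in the last coordinate. The strong separation condition holds as before. Let $X_j$ be the attractor of the maps with label $j$. Since $F_\star$ is linear, the sets $X_j$ differ only by permutations of the factors and translations of the last coordinate, so they have a common dimension. This exceeds $60.02$ because $X_j$ projects onto $Y$. Sequences with eventually constant label code points in countably many affine images of the sets $X_j$. It is therefore enough to show that the other sequences code a set of dimension at most $60.018$.

For a sequence $\omega$, let $\omega^{(j)}\in(\A\cup\{\star\})^{\N}$ be the sequence by which it acts in the $j^{\mathrm{th}}$ factor. Put $n_s\coloneqq\lceil s/\Lambda\rceil$, and say that $j$ \emph{leads at $s$} if more than half of the first $2n_s$ symbols have label $j$. If $j$ does not lead, then at least $n_s$ of these symbols are twists in $\omega^{(j)}$, so they determine $\pi(\omega^{(j)})$ to within $O(b^{-s})$. They also determine the last coordinate to this accuracy. Let $\Xi_s$ be the set of $\omega$ such that either no label leads at $s$, or some $j$ leads at $s$ and $\omega^{(j)}\in\Omega_s$. By Theorem~\ref{th:upper} the points coded by $\Xi_s$ are covered by $O(N^{2n_s}b^{60.017s})=O(b^{60.018s})$ cubes of side $b^{-s}$.

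It remains to see that if the label of $\omega$ is not eventually constant then $\omega\in\Xi_s$ for infinitely many $s$. This is clear unless some label leads at every large $s$. Since $n_{s+1}\leq n_s+1$, different labels cannot lead at $s$ and at $s+1$, so in that case a single label $j$ leads at all large $s$. The sequence $\omega^{(j)}$ contains infinitely many twists, and so belongs to infinitely many of the sets $\Omega_s$.
\end{proof}

We end this section with explicit formulas for $\pi$. Fix $\omega$ and a channel $c$. Number the steps occurring in this channel $p=1,2,\ldots$ in order, and write $e_p,v_p,f_p$ for their digits and $g_n$ for the digit $g$ of the $n^{\mathrm{th}}$ symbol. Let $\sigma(n)$ be the number of steps in the first $n$ symbols and let $\kappa_p$ be the number of twists preceding step $p$. Put
\[h_1(p)\coloneqq p+\Lambda\kappa_p,\qquad h_2(p)\coloneqq p+(\Lambda+1)\kappa_p,\qquad h_1(0)=h_2(0)\coloneqq0.\]
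The functions $h_i$ are strictly increasing, and the component of $\pi(\omega)$ in channel $c$ is given by
\begin{equation}\label{eq:coding}
x^i=\sum_p\frac{e_p^i+\xi_cv_p^i}{b^{h_i(p)}},\qquad y=\sum_p\frac{f_p}{b^{h_2(p)}},\qquad z=\sum_{n\colon\omega_n\neq\star}\frac{g_n}{b^{M(n)}}.
\end{equation}

The rest of the article is arranged as follows. In \S\ref{se:three} we prove the combinatorial lemma which measures the damage done by a twist. Theorem~\ref{th:lower} is proved in \S\ref{se:four}, Theorem~\ref{th:upper} in \S\ref{se:five} and Theorem~\ref{th:positive} in \S\ref{se:six}. Some remaining questions are collected in \S\ref{se:seven}.

\section{A counting lemma}\label{se:three}

If $n$ points $v$ are chosen freely from $G$, then their differences $v^1-v^2$ take $a^n$ joint values. The next lemma shows that this is no longer so when the two terms of each difference come from different points, unless about twice as many points are available.

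\begin{lemma}\label{le:count}
Let $I$ and $J$ be finite sets, and let $\phi_1,\phi_2$ be injective maps from subsets of $J$ into $I$ such that $\phi_1(j)\neq\phi_2(j)$ whenever both are defined. For $(v_p)_{p\in I}\in G^I$ and $j\in J$ put
\[\zeta_j\coloneqq v^1_{\phi_1(j)}-v^2_{\phi_2(j)},\]
where an undefined term is read as zero. Then the vector $(\zeta_j)_{j\in J}$ takes at most $a^{\#J-\#J/15+\#I/30}$ values.
\end{lemma}

\begin{proof}
Put $n\coloneqq2\#J-\#I$. The vector $\zeta$ is a sum $\sum_{i<B}3^i\zeta^{(i)}$, where $\zeta^{(i)}\in\{-1,0,1\}^J$ is formed in the same way from the $i^{\mathrm{th}}$ ternary digits of the points $v_p$. It is thus enough to treat the case in which every $v_p$ lies in $\{(0,0),(1,0),(0,1)\}$, and to show that there are then at most $3^{\#J-n/30}$ values. This is trivial if $n\leq0$. Otherwise observe that $\zeta$ obeys the following constraints:
\begin{itemize}
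\item $\zeta_j\neq1$ for each $j$ at which $\phi_1$ is undefined;
\item $\zeta_j\neq-1$ for each $j$ at which $\phi_2$ is undefined;
\item $(\zeta_j,\zeta_{j'})\neq(1,-1)$ for each pair with $\phi_1(j)=\phi_2(j')$.
\end{itemize}
The last of these holds because $v_p\neq(1,1)$, and in it $j\neq j'$ by hypothesis. If $I_1,I_2$ are the images of $\phi_1,\phi_2$, then the number of constraints is
\[(\#J-\#I_1)+(\#J-\#I_2)+\#(I_1\cap I_2)=2\#J-\#(I_1\cup I_2)\geq n.\]
Each constraint involves at most two indices, and each index is involved in at most two constraints. Choosing greedily, we may therefore find at least $n/3$ constraints which involve pairwise disjoint sets of indices. Each of these is satisfied by at most $\frac89$ of the possible assignments to its indices. Since $(9/8)^{10}>3$, the number of values is at most $3^{\#J}(8/9)^{n/3}\leq3^{\#J-n/30}$.
\end{proof}

\section{The untwisted case: proof of Theorem~\ref{th:lower}}\label{se:four}

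We define a random element of $\A^{\N}$ by prescribing the kind of every letter in every channel, and then choosing all digits independently and uniformly from their ranges. For each $k\geq0$ the $k^{\mathrm{th}}$ \emph{cycle} takes place in the channel $c\equiv k$. In this channel the letters with positions in $(2^k,7\cdot2^k]$ are sending, and those with positions in $(8\cdot2^k,\,8\cdot2^k+6w_k]$ are receiving. The cycle ends at position $776\cdot2^k<2^{k+20}$, before the next cycle in the same channel begins. All other letters are plain. There are no twists, so $h_1(p)=h_2(p)=p$ and $M(n)=\ell n$.

In any channel, $\ell n-\sigma(n)$ is $127$ times the number of receiving letters among the first $n$. Put
\[\delta_k\coloneqq762\sum_{0\leq k'<k,\ k'\equiv k}w_{k'}<\frac{w_k}{1000}.\]
In the channel of cycle $k$ we then have
\begin{equation}\label{eq:lag}
\ell n-\sigma(n)\leq\delta_k\quad\text{for all }n\leq8\cdot2^k,\text{ with equality if also }n\geq2^k.
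\end{equation}
The sending and receiving steps of cycle $k$ are consequently the intervals
\[S_k\coloneqq(w_k-\delta_k,\ 7w_k-\delta_k],\qquad R_k\coloneqq(8w_k-\delta_k,\ 14w_k-\delta_k]=S_k+m_k.\]
Each receiving step is reached by exactly one of the digits sent:

\begin{lemma}\label{le:clean}
If $k\equiv k'\equiv k''$ and $S_{k'}+m_{k''}$ meets $R_k$, then $k'=k''=k$.
\end{lemma}

\begin{proof}
Let $p\in S_{k'}$. If $k'>k$ or $k''>k$ then $p+m_{k''}>\frac12w_{k+20}>14w_k$. If $k'=k$ and $k''<k$ then $p+m_{k''}\leq7w_k-\delta_k+7w_{k-20}<8w_k-\delta_k$. If $k'<k$ and $k''\leq k$ then $p+m_{k''}\leq7w_{k-20}+7w_k<8w_k-\delta_k$.
\end{proof}

We shall repeatedly use the fact that if $\sum_pn_pb^{-p}$, with $n_p\in[b]$, lies in a given interval of length $b^{-s}$, then there are at most three possibilities for $(n_1,\ldots,n_s)$. The next lemma says that the digits sent make up completely for the small size of the set $E$.

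\begin{lemma}\label{le:full}
In each channel, the probability that $x$ lies in a square $Q$ of side $b^{-s}$ is at most $b^{-2s}e^{o(s)}$, uniformly in $Q$.
\end{lemma}

\begin{proof}
By \eqref{eq:coding} we have $x^1-x^2=\sum_{j\geq1}d_jb^{-j}$, where
\[d_j\coloneqq e_j^1-e_j^2+\sum_{k\equiv c,\ m_k<j}\left(v^1_{j-m_k}-v^2_{j-m_k}\right)\]
is an integer of size $O(j)$. For a receiving step $j$ write $e_j=(i_j+ai'_j,i_j)$. If $j\in R_k$ then Lemma~\ref{le:clean} gives
\[d_j=ai'_j+v^1_{j-m_k}-v^2_{j-m_k}.\]
As $j$ runs over the receiving steps, the steps $j-m_k$ are distinct sending steps. The corresponding $d_j$ are therefore independent, and each is uniformly distributed on the same set of $b$ consecutive integers.

Let $\mathcal{R}$ be the set of receiving steps in $(0,s]$, which is a union of $O(\log s)$ intervals. If $(j_0,j_1]$ is one of these then
\[b^{j_1}(x^1-x^2)\in b^{j_1-j_0}\Z+\sum_{j_0<j\leq j_1}d_jb^{j_1-j}+O(s).\]
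When $x\in Q$ the left-hand side is known to within $O(1)$. There are then $O(s)$ possibilities for the residue of the displayed sum modulo $b^{j_1-j_0}$. This residue determines the digits $d_j$ in the sum, since they range over a complete residue system modulo $b$. Hence $x\in Q$ forces $(d_j)_{j\in\mathcal{R}}$ into a set of cardinality $s^{O(\log s)}$ which depends only on $Q$. This event has probability at most $e^{o(s)}b^{-\#\mathcal{R}}$, and is determined by the variables $v_p$ and $i'_p$.

Now condition on all of the $v_p$ and $i'_p$. The digits $e_p^2$ remain independent and uniform on $[b]$, so $x^2$ is uniformly distributed on an interval of length one, and it lies in the corresponding side of $Q$ with probability at most $b^{-s}$. Condition further on all of the $e_p^2$. The digit $e_p^1$ is now fixed at the receiving steps, and at the other steps these digits are independent and uniform on $[b]$. So $x^1$ lies in the other side of $Q$ with probability at most $3b^{-(s-\#\mathcal{R})}$. Multiplying the three bounds proves the lemma.
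\end{proof}

Now let $t$ be large and put $s\coloneqq\ell t$. In each channel $\sigma(t)\leq s$. Let $n_S(c)$ and $n_R(c)$ be the numbers of sending and receiving steps of channel $c$ which lie in $(\sigma(t),s]$. A square of side $b^{-s}$ containing $(y,z)$ determines, up to nine possibilities, the digits $g$ of the first $t$ letters and the digits $f$ of the first $s$ steps. We apply (F1) to the first $t$ letters and (F2) to the steps in $(\sigma(t),s]$, and find that the square has probability at most $9a^{-2s+n_S(c)-n_R(c)/15}$. The variables $x$ and $(y,z)$ are independent, as are the different channels. By Lemma~\ref{le:full}, the law $\mu$ of our random point of $Y$ therefore satisfies
\begin{equation}\label{eq:mass}
\mu(Q)\leq a^{-120s+\sum_cn_S(c)-\frac1{15}\sum_cn_R(c)}\,e^{o(s)}
\end{equation}
for every cube $Q\subset\R^{80}$ of side $b^{-s}$.

\begin{lemma}\label{le:transit}
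For all large $t$ we have $\sum_cn_R(c)\geq\frac23s$ and $\sum_cn_S(c)\leq\frac1{400}s$.
\end{lemma}

\begin{proof}
Choose $k_0$ so that $w\coloneqq w_{k_0}$ satisfies $8w\leq s<16w$. The seven cycles $k_0-6,\ldots,k_0$ take place in different channels. At least $\min\{s-8w,6w\}$ steps of $R_{k_0}$ lie in $(0,s]$, and for $k<k_0$ all $6w_k$ steps of $R_k$ do so. In each channel at most $t$ receiving steps belong to the first $t$ letters. Hence
\begin{align*}
\sum_cn_R(c)&\geq\min\{s-8w,6w\}+6w\left(\tfrac12+\cdots+\tfrac1{64}\right)-7t\\
&=\min\{s-2w,12w\}-\frac{6w}{64}-\frac{7s}{128}\geq\left(\frac34-\frac3{256}-\frac{14}{256}\right)s>\frac23s.
\end{align*}

Suppose that $n_S(c)>0$, and let $k\equiv c$ be such that $S_k$ meets $(\sigma(t),s]$. Then $t<7\cdot2^k$, so $n_S(c)\leq s-\sigma(t)\leq\delta_k$ by \eqref{eq:lag}. Moreover $w_k-\delta_k<s$, so $w_k<\frac{1000}{999}s$. Summing $\delta_k<w_k/1000$ over all $k$ with this last property gives $\sum_cn_S(c)\leq\frac2{999}s<\frac1{400}s$.
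\end{proof}

Since $b=a^2$, it follows from \eqref{eq:mass} and Lemma~\ref{le:transit} that $\mu(Q)\leq b^{-\theta s+o(s)}$ for every cube of side $b^{-s}$ with $s\in\ell\N$, where
\[\theta\coloneqq60+\frac12\left(\frac2{45}-\frac1{400}\right)>60.02.\]
Consecutive scales in this sequence have a constant ratio, so the mass distribution principle gives $\dim_HY\geq\theta$. Theorem~\ref{th:lower} is proved.

\section{The twisted case: proof of Theorem~\ref{th:upper}}\label{se:five}

We work in one channel at a time.

\begin{proposition}\label{pr:channel}
Let $c\in[20]$ and let $s$ be large. Let $m$ be the largest of the numbers $m_k$ with $k\equiv c$ and $m_k\leq s$, and put $m'\coloneqq2^{-20}m$. Then the projection of $\pi(\Omega_s)$ to channel $c$ can be covered by
\[O\left(s^2\,36^s\,a^{6s+\frac1{30}\min\{m,s-m\}+\frac1{15}m'}\right)\]
cubes of side $b^{-s}$.
\end{proposition}

\begin{proof}
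Each symbol of $\omega\in\Omega_s$ is, in channel $c$, either a twist or a letter of one of three kinds. At the cost of a factor $4^s$ we fix this information for the first $s$ symbols. This determines the position $t\leq s$ such that $\omega_t=\star$ and $M(t)=s$. It also determines the largest integer $u$ such that
\[\sigma(u)+(\Lambda+1)\kappa(u)\leq s.\]
We have $t\leq u\leq s$, because $\sigma(t)\leq\ell(t-\kappa(t))$. Define
\[P_0\coloneqq\sigma(t),\qquad P_2\coloneqq\sigma(u),\qquad P_1\coloneqq\min\{P_0+m',P_2\},\]
and note that $h_i(P_2)\leq s$ for $i=1,2$. Let $n_S$ and $n_R$ be the numbers of sending and receiving steps in $(P_0,P_2]$. Let $J$ be the set of receiving steps in $(P_1,P_2]$, so that $\#J\geq n_R-m'$.

\smallskip
\emph{The coordinates $y$ and $z$.} By \eqref{eq:coding} and the maximality of $u$, the point $(y,z)$ is determined to within $O(b^{-s})$ by the digits $g$ of the first $t$ symbols and the digits $f$ of the first $P_2$ steps. By (F1) and (F2) the number of choices of these digits is
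\begin{equation}\label{eq:yz}
a^{\ell(t-\kappa(t))+P_0}\cdot a^{P_2-P_0-n_S+n_R/15}\leq a^{2s-n_S+n_R/15}.
\end{equation}

\smallskip
\emph{The coordinates $x^1$ and $x^2$.} At the cost of a factor $a^{n_S}$ we fix $v_p$ for every $p\in(P_0,P_2]$. Subtracting the contribution of these digits in \eqref{eq:coding}, we may write
\[x^i-\xi_c\sum_{P_0<p\leq P_2}v_p^ib^{-h_i(p)}=\sum_{j\geq1}d_j^ib^{-j}.\]
Here $d^i_j$ is the sum of the digit $e_p^i$ with $h_i(p)=j$, if there is one, and of all the digits $v_p^i$ such that $p\notin(P_0,P_2]$ and $h_i(p)+m_k=j$ for some $k\equiv c$. In particular $d_j^i$ is an integer and $0\leq d_j^i\leq2b+aj$. We split the series into three parts.

The sum over $j\leq h_i(P_1)$ is a bounded integer multiple of $b^{-h_i(P_1)}$, and so takes $O(b^{h_i(P_1)})$ values. The sum over $j>h_i(P_2)$ has size $O(sb^{-h_i(P_2)})$, and so lies in one of $O(sb^{s-h_i(P_2)})$ intervals of length $b^{-s}$. It remains to count the \emph{middle digits}, namely the $d^i_j$ with $h_i(P_1)<j\leq h_i(P_2)$. Their number is
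\[D\coloneqq\sum_{i=1}^2\left(h_i(P_2)-h_i(P_1)\right)\leq2s.\]
We claim that the array of middle digits takes at most
\begin{equation}\label{eq:middle}
9^s\,b^D\,a^{-\#J/15+\min\{m,s-m\}/30}
\end{equation}
values.

If $P_1=P_2$ there is nothing to prove, so suppose that $P_1=P_0+m'$. Consider which terms $v_p^i$ can contribute to a middle digit. If $p>P_2$, or if $m_k>m$, then $h_i(p)+m_k>h_i(P_2)$. If $p\leq P_0$ and $m_k<m$, then $m_k\leq m'$ and
\[h_i(p)+m_k\leq h_i(P_0)+m'\leq h_i(P_1).\]
So only terms with $p\leq P_0$ and $m_k=m$ contribute, and at most one of them contributes to any given digit. In particular every middle digit lies in $[3b]$.

For $p'\in J$ and $i=1,2$, let $\phi_i(p')$ be the step $p\in(0,P_0]$ such that
\begin{equation}\label{eq:phi}
h_i(p)+m=h_i(p'),
\end{equation}
if such a step exists. The maps $\phi_i$ are injective. If \eqref{eq:phi} held with the same $p$ for both values of $i$, then subtraction would give $\kappa_p=\kappa_{p'}$. This is impossible, since the twist $\omega_t$ lies between the steps $p$ and $p'$. Thus $\phi_1(p')\neq\phi_2(p')$ whenever both are defined.

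Let $I$ be the union of the images of $\phi_1$ and $\phi_2$. Equation \eqref{eq:phi} implies that $p\leq h_i(p)\leq s-m$, and also that $m\geq p'-p>P_0-p$. Hence $I$ is contained both in $(0,s-m]$ and in $(P_0-m,P_0]$, and
\[\#I\leq\min\{m,s-m\}.\]
For $p'\in J$ we have $e^1_{p'}-e^2_{p'}=ai'_{p'}$ with $i'_{p'}\in[a]$, and so, with undefined terms read as zero,
\[d^1_{h_1(p')}=d^2_{h_2(p')}+ai'_{p'}+\zeta_{p'},\qquad\text{where }\zeta_{p'}\coloneqq v^1_{\phi_1(p')}-v^2_{\phi_2(p')}.\]
To specify the middle digits it is therefore enough to specify the $D-\#J$ of them which are not of the form $d^1_{h_1(p')}$ with $p'\in J$, the integers $i'_{p'}$, and the vector $\zeta$. By Lemma~\ref{le:count} this can be done in at most
\[(3b)^{D-\#J}\cdot a^{\#J}\cdot a^{\#J-\#J/15+\#I/30}\]
ways, which proves the claim.

Combining \eqref{eq:middle} with the bounds for the other two parts of the series, and restoring the factor $a^{n_S}$, we see that $x$ lies in one of
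\begin{equation}\label{eq:x}
O\left(s^2\,9^s\,a^{4s+n_S-\#J/15+\min\{m,s-m\}/30}\right)
\end{equation}
squares of side $b^{-s}$. The proposition follows on multiplying \eqref{eq:yz} by \eqref{eq:x} and by $4^s$, since $n_R-\#J\leq m'$.
\end{proof}

We now combine the channels. Let $m_*$ be the largest of all the numbers $m_k\leq s$. As $c$ runs over $[20]$, the number $m$ of Proposition~\ref{pr:channel} takes each of the values $m_*,m_*/2,\ldots,m_*/2^{19}$ once. Consequently
\[\sum_c\min\{m,s-m\}\leq(s-m_*)+\frac{m_*}2+\frac{m_*}4+\cdots=s,\qquad\sum_cm'\leq2^{-19}s.\]
Taking the product of the twenty covers, we find that $\pi(\Omega_s)$ is covered by $O(s^{40}b^{\theta's})$ cubes of side $b^{-s}$, where
\[\theta'\coloneqq60+\frac1{60}+\frac{2^{-19}}{30}+\frac{20\log36}{2B\log3}<60.0169.\]
This proves Theorem~\ref{th:upper}, and with it Theorems~\ref{th:main} and~\ref{th:all}.

\section{Sufficient conditions for strict monotonicity}\label{se:six}

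In this section we prove Theorem~\ref{th:positive}. For a word $\iii=i_1\cdots i_n$ write $|\iii|\coloneqq n$, $T_\iii\coloneqq T_{i_1}\cdots T_{i_n}$ and $A_\iii\coloneqq A_{i_1}\cdots A_{i_n}$. Two words are \emph{incomparable} if neither is a prefix of the other. Let $\underline\sigma(A)\coloneqq\|A^{-1}\|^{-1}$ and $\gamma\coloneqq\min_i\underline\sigma(A_i)\in(0,1)$.

Let $U$ be as in the strong open set condition. Then $X\subseteq\overline U$, and there is a word $\jjj$ such that $T_\jjj X\subset U$. Let $\eta>0$ be the distance from $T_\jjj X$ to the complement of $U$. If $\iii$ and $\kkk$ are incomparable then the open sets $T_\iii U$ and $T_\kkk U$ are disjoint, and therefore
\begin{equation}\label{eq:sep}
\operatorname{dist}\left(T_{\iii\jjj}X,\ T_\kkk X\right)\geq\eta\,\underline\sigma(A_\iii).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:positive}(a)]
Let $P(Z,\rho)$ denote the largest cardinality of a $\rho$-separated subset of $Z$. Fix an integer $L$ with $\log L>d|\log\gamma|$. Given a small $\rho>0$, let $\Gamma$ be the set of words $\iii$ over $\{1,\ldots,N-1\}$ such that $\underline\sigma(A_\iii)\leq\rho$ and no proper prefix of $\iii$ has this property. These words are pairwise incomparable, the sets $T_\iii X'$ with $\iii\in\Gamma$ cover $X'$, and $\underline\sigma(A_\iii)\geq\gamma\rho$. Each of them has length at least $nL$, where $n\coloneqq\lfloor\log\rho/(L\log\gamma)\rfloor$.

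From each $\iii\in\Gamma$ we form $L^n$ words $\iii'$ by choosing one symbol in each of its first $n$ blocks of length $L$ and inserting $N$ immediately before it. Erasing the symbols $N$ recovers $\iii$, so all of the words formed in this way are pairwise incomparable. Since $A_{\iii'}=A_N^nA_\iii$, it follows from \eqref{eq:sep} that the subsets $T_{\iii'\jjj}X'$ of $X$ are at mutual distance at least $\eta\gamma^{n+1}\rho$. By commutativity $T_{\iii'\jjj}X'$ is a translate of $A_N^nA_\jjj T_\iii X'$, so it contains a $\gamma^{n+|\jjj|}\rho$-separated set of cardinality $P(T_\iii X',\rho)$. As $\gamma^n\geq\rho^{1/L}$, there is thus a constant $c_0>0$ such that
\[P\left(X,c_0\rho^{1+1/L}\right)\geq L^n\sum_{\iii\in\Gamma}P(T_\iii X',\rho)\geq L^nP(X',\rho)\]
for all small $\rho$. For both the lower and the upper box dimension we deduce that
\[\left(1+\frac1L\right)\dim X\geq\dim X'+\frac{\log L}{L|\log\gamma|}>\dim X'+\frac dL,\]
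and hence $\dim X>\dim X'$. Finally, every nonempty relatively open subset of $X$ or of $X'$ contains an affine copy of that set, so for both sets the packing dimension equals the upper box dimension \cite[Chapter~3]{Fa14}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:positive}(b)]
Let $A$ be the common linear part, and put $\beta\coloneqq\|A\|<1$ and $h\coloneqq1+|\jjj|$. Fix an integer $L$ so large that
\[\varepsilon\coloneqq\frac1{L+h}\left(\frac{\log L}{|\log\gamma|}-\frac{h\log N}{|\log\beta|}\right)>0.\]
Let $\theta=0$ if $\dim_HX'=0$, and otherwise let $0<\theta<\dim_HX'$. By Frostman's lemma there is a random sequence $\omega\in\{1,\ldots,N-1\}^{\N}$ whose coded point $x$ lies in any given ball of radius $\rho$ with probability $O(\rho^\theta)$. Divide $\N$ into blocks of length $L+h$. Independently of $\omega$ and of the other blocks, choose one of the first $L$ positions in each block uniformly at random, and overwrite the $h$ symbols which start there with the word $N\jjj$. Let $\tilde x\in X$ be the point coded by the new sequence.

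Consider a ball of small radius $\rho$ centred at a possible value of $\tilde x$. Let $n_1$ be the largest integer with $\eta\gamma^{n_1(L+h)}>\rho$, and let $n_2$ be the smallest with $\beta^{n_2(L+h)}\leq\rho$. The chosen position in a block is that of the first symbol $N$ in it. By \eqref{eq:sep}, the event that $\tilde x$ lies in the ball therefore prescribes the chosen positions in the first $n_1$ blocks, and these are correct with probability $L^{-n_1}$.

Now condition on all of the chosen positions. Because the linear parts are equal, $\tilde x-x$ is determined to within $O(\rho)$ by the $hn_2$ symbols which were overwritten in the first $n_2$ blocks. If $\tilde x$ lies in the ball, then $x$ lies in one of $N^{hn_2}$ fixed balls of radius $O(\rho)$. In total the ball has probability $O(L^{-n_1}N^{hn_2}\rho^\theta)=O(\rho^{\theta+\varepsilon})$. Hence $\dim_HX\geq\theta+\varepsilon$, and since $\varepsilon$ does not depend on $\theta$ we conclude that $\dim_HX\geq\dim_HX'+\varepsilon$.
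\end{proof}

\section{Extensions of Theorem~\ref{th:main}}\label{se:seven}

We have made no attempt to minimise the ambient dimension, and $81$ is unlikely to be optimal. The method does however need several coordinates contracting at independently varying rates, and it gives no information in the plane.

\begin{question}
What is the smallest $d$ for which the conclusion $\dim_HX'=\dim_HX$ can occur under the strong open set condition? Can it occur when $d=2$?
\end{question}

The linear parts in our examples are rational, and by Theorem~\ref{th:main} the translation part of the redundant map is immaterial. The other translations involve the numbers $\xi_c$, which are transcendental by Roth's theorem, and their lacunary expansions are used at every scale.

\begin{question}
Is the answer to Schmeling's question positive for systems all of whose coefficients are algebraic?
\end{question}

Finally, Theorem~\ref{th:positive}(a) shows that in the examples of Theorems~\ref{th:main} and~\ref{th:all} the deletion of any map lowers the box and packing dimensions. A counterexample for those dimensions would have to have non-commuting linear parts.

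\begin{question}
Does Theorem~\ref{th:positive}(a) remain true without the hypothesis of commutativity?
\end{question}

\end{document}
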